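\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\def\Rd{{\mathbb{R}^d}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\tE{\tilde{\mathbb{E}}}
\def\tG{\tilde G}
\def\tP{\tilde P}
\def\tR{\tilde R}
\def\tp{\tilde p}
\def\fl{\Delta^{\alpha/2}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}

\title{Green function of the fractional Laplacian with distributional drift in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the Green functions of the fractional Laplacian and of its gradient perturbation, assuming only a bound on the mean displacement of the perturbed process. The optimal condition on this bound is a Dini condition for smooth sets and a logarithmic Dini condition for arbitrary bounded open sets. The drift may be a distribution, and we find the exact range of admissible Sobolev spaces.
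\end{abstract}

\section{Introduction}

Cranston and Zhao \cite{CZ} showed that a gradient term with a Kato-type coefficient changes the Green function of the Laplacian only by a bounded factor. The corresponding non-local operator is
$$L=\fl+b\cdot\nabla,\qquad 1<\alpha<2\le d.$$
Bogdan and Jakubowski \cite{BJ07} estimated its heat kernel on $\Rd$ under the Kato condition
\begin{equation}\label{kato}
\sup_{x\in\Rd}\int_{B(x,r)}|b(z)|\,|z-x|^{\alpha-1-d}dz\le K(r),\quad 0<r\le1,\qquad K(0+)=0.
\end{equation}
Under the same condition they proved in \cite[Theorem 1]{BJ12} that the Green functions $G_D$ of $\fl$ and $\tG_D$ of $L$ satisfy
\begin{equation}\label{main}
C^{-1}G_D(x,y)\le\tG_D(x,y)\le CG_D(x,y),\qquad x,y\in D,
\end{equation}
if $D$ is a bounded $C^{1,1}$ open set. Chen, Kim and Song \cite{CKS} then estimated the Dirichlet heat kernel. Kim and Song \cite{KS1,KS2} allowed Kato measures and unbounded $C^{1,1}$ sets, and Grzywny, Jakubowski and \.Zurek \cite{GJZ} treated unimodal L\'evy processes.

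In these results on $L$ the set is smooth and the hypothesis concerns $|b|$. For arbitrary open sets the boundary Harnack principle is known, see Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} and, for bounded drifts, Ros-Oton and Serra \cite{RS}. It compares two solutions of one equation rather than two operators. Stable processes with distributional drift were constructed in \cite{ABM,LZ,CM}, see also \cite{KP}. Fitoussi \cite{F} estimated their heat kernel on $\Rd$ for $b\in B^{-\beta}_{p,q}$ with $2\beta+d/p<\alpha-1$. We know of no published estimate of $\tG_D$ for such drifts, even for a ball.

In this paper we remove both restrictions. Let $Z$ be the isotropic $\alpha$-stable process. A drift $b$ will be called \emph{smooth} if $b\in C_b^\infty$, i.e.\ it is bounded together with all its derivatives. Then $L$ generates the solution of
$$X_t=x+Z_t+A_t,\qquad A_t=\int_0^tb(X_s)\,ds.$$
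Let $\omega:(0,1]\to[0,\infty)$ be nondecreasing. We say that $b$ has \emph{modulus} $\omega$ if
\begin{equation}\label{mod}
|\tE^xX_t-x|\le t^{1/\alpha}\omega(t),\qquad x\in\Rd,\ 0<t\le1.
\end{equation}
Here $t^{1/\alpha}$ is the size of the noise. The absolute value stands outside the expectation, so (\ref{mod}) takes account of cancellations in $b$. We let
$$\Omega(t)=\int_0^t\omega(s)\frac{ds}s,\qquad
I(t)=\int_0^t\omega(s)\log\frac{et}{s}\,\frac{ds}s=\Omega(t)+\int_0^t\Omega(s)\frac{ds}s.$$
Singular drifts are obtained by approximation.

\begin{df}
A Feller process $X$ on $\Rd$ is of class $\mathcal D(\omega,K)$ if, for every starting point, it is the weak limit in the Skorokhod space of the processes with drifts $b_n+a_n$, where $b_n$ are smooth with modulus $\omega$, and $a_n$ are smooth and satisfy (\ref{kato}). We write $\mathcal D(\omega)=\mathcal D(\omega,0)$.
\end{df}

For an open set $D$ and $\lambda\ge0$ we let $\tau_D=\inf\{t\ge0:X_t\notin D\}$,
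$$\tG^\lambda_Dg(x)=\tE^x\int_0^{\tau_D}e^{-\lambda t}g(X_t)\,dt,\qquad \tG_D=\tG_D^0.$$
The tilde is omitted when there is no drift. Inequalities between Green functions are meant for every $x$ and almost every $y$, and they include the existence of the density. When the density is continuous off the diagonal, as for smooth drifts and in \cite{BJ12}, they hold for all $x\ne y$. We say that $D$ has \emph{exterior balls of radius} $r_0$ if every point of $\partial D$ lies on the boundary of a ball of radius $r_0$ contained in $D^c$.

\begin{thm}\label{T1}
Let $d\ge2$, $1<\alpha<2$, and let $D\subset\Rd$ be open and bounded.

{\rm(i)} If $I(1)<\infty$ and $X$ is of class $\mathcal D(\omega)$, then (\ref{main}) holds with $C=C(d,\alpha,\omega,\diam D)$. Moreover, there is $c=c(d,\alpha)$ such that
\begin{equation}\label{quant}
|\tG_D^\lambda-G_D^\lambda|\le c\,I(1/\lambda)\,G_D^\lambda\qquad\text{if }\lambda\ge1\text{ and }c\,I(1/\lambda)\le1,
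\end{equation}
and (\ref{quant}) also holds for unbounded open sets.

{\rm(ii)} If $\Omega(1)<\infty$, $X$ is of class $\mathcal D(\omega,K)$, and $D$ has exterior balls of radius $r_0$, then (\ref{main}) holds with $C=C(d,\alpha,\omega,K,r_0,\diam D)$.
\end{thm}

Mollification preserves (\ref{kato}), and the process of \cite{BJ07} is the limit of the processes with mollified drifts \cite{KS1}. Thus \cite[Theorem 1]{BJ12} is the case of (ii) in which $\omega=0$ and $D$ is $C^{1,1}$. Both integral conditions are optimal.

\begin{thm}\label{T2}
Suppose that $t^{1/\alpha-1}\omega(t)$ is nonincreasing.

{\rm(i)} If $I(1)=\infty$, then there is no $C$ such that (\ref{main}) holds for all smooth drifts with modulus $\omega$ and all $C^{1,1}$ open sets of diameter $4$.

{\rm(ii)} If $\Omega(1)=\infty$ and $D$ is a unit ball, then there is no $C$ such that (\ref{main}) holds for all smooth divergence-free drifts with modulus $\omega$.
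\end{thm}

In the scale of the Bessel potential spaces $H^{s,p}$ we obtain a complete answer.

\begin{thm}\label{T3}
Let $1<p<\infty$, $\beta\ge0$, $0\le\gamma\le\beta+1$ and
$\|b\|=\|b\|_{H^{-\beta,p}}+\|\dv b\|_{H^{-\gamma,p}}$. Suppose that
\begin{equation}\label{range}
\beta+d/p<\alpha-1\qquad\text{and}\qquad\beta+\gamma\le\alpha.
\end{equation}
If $\|b\|<\infty$, then the processes with mollified drifts converge to a Feller process, and (\ref{main}) holds for every bounded open $D$. The constant depends only on the exponents, $d$, and upper bounds for $\|b\|$ and $\diam D$.

If (\ref{range}) fails and $D$ is a unit ball, then there is a family of smooth drifts, bounded in $\|\cdot\|$, for which (\ref{main}) holds with no common constant.
\end{thm}

For $\gamma=\beta+1$ nothing is assumed about $\dv b$, and the second condition in (\ref{range}) reads $\beta\le(\alpha-1)/2$. For divergence-free drifts we may take $\gamma=0$, and the whole subcritical range $\beta+d/p<\alpha-1$ is admissible. Spaces of this kind were used for Brownian noise by Zhang and Zhao \cite{ZZ}. Conditions on the divergence are known to help in well-posedness problems, see \cite{HW,GP}.

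Like \cite{BJ12}, we start from the perturbation formula $\tG=G+G\,b\cdot\nabla\tG$. In the proof of Theorem~\ref{T1}(i), however, we use no bound for $|b|$ or for $|\nabla\tG|$. We cut the integral into local pieces and use only the fact that Green functions are subharmonic away from their poles, also across $\partial D$. Each piece is then expressed by the difference of the two resolvents on the whole of $\Rd$.

The paper is organized as follows. Section~\ref{s2} fixes the notation and states the estimates on $\Rd$, which are proved in the Appendix. Section~\ref{s3} gives the perturbation formula and an averaged 3G inequality. The local pieces are estimated in Section~\ref{s4} and summed in Section~\ref{s5}. Theorems~\ref{T2} and~\ref{T3} are proved in Section~\ref{s6}.

We add two comments on the scope. Optimality refers to classes of drifts, and we do not characterize the individual pairs $(b,D)$ satisfying (\ref{main}). We also do not treat $d=1$, because Lemma~\ref{L3G} uses $d>\alpha$.

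\section{Preliminaries}\label{s2}

We write $B_r=B(0,r)$ and $\delta(x)=\dist(x,D^c)$. Unless stated otherwise, the constants in $\lesssim$ and $\approx$, and the meaning of ``small'', depend only on $d$ and $\alpha$. Drifts are smooth until the last step of Section~\ref{s5}.

Let $\nu(x)=c_{d,\alpha}|x|^{-d-\alpha}$, $p_t$ and $P_t$ be the L\'evy density, the transition density and the semigroup of $Z$. Let $R=\int_0^\infty e^{-t}p_t\,dt$. We use the same letter for a kernel and its operator. Recall that
\begin{equation}\label{pt}
p_t(x)\approx\frac t{(t^{1/\alpha}+|x|)^{d+\alpha}},\quad|\nabla p_t|\lesssim t^{-1/\alpha}p_t,\quad R(x)\approx|x|^{\alpha-d}\wedge|x|^{-d-\alpha}.
\end{equation}
In particular $Rp_1\approx p_1$. The corresponding objects for $L$ are $\tp_t$, $\tP_t$ and $\tR$.

For $0<r\le1$ the process $(X_{r^\alpha t}-z)/r$ has the drift $r^{\alpha-1}b(z+r\,\cdot)$. This \emph{scaling} replaces $\omega$ by $\omega(r^\alpha\cdot)$ and $K$ by $K(r\,\cdot)$.

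It will be convenient to replace $D$ by a killing potential. For $\lambda>0$ and $0\le V\in C_b^\infty$ we let
$$\tG^{\lambda,V}g(x)=\tE^x\int_0^\infty e^{-\lambda t-\int_0^tV(X_s)ds}g(X_t)\,dt.$$
For open $U\Subset D$ choose such a function $V_U$ with $\{V_U=0\}=\overline U$. As $n\to\infty$, the potential $nV_U$ kills the process at $\inf\{t:X_t\notin\overline U\}\in[\tau_U,\tau_D]$. By quasi-left continuity, $\tau_U\uparrow\tau_D$ as $U\uparrow D$. Hence, for bounded $g\ge0$,
\begin{equation}\label{pen}
\tG^\lambda_Dg=\lim_{U\uparrow D}\lim_{n\to\infty}\tG^{\lambda,nV_U}g.
\end{equation}

We will use the following standard qualitative facts about smooth drifts. The operator $\tG^{\lambda,V}$ inverts $\lambda+V-L$ on $C_b^\infty$. The kernels $\tG^{\lambda,V}(x,y)$ on $\Rd\times\Rd$ and $\tG_D^\lambda(x,y)$ on $D\times D$ are continuous for $x\neq y$. As functions of $x$ they solve $(\lambda+V-L)v=\delta_y$ on $\Rd$ and $(\lambda-L)v=\delta_y$ on $D$, respectively, in the sense of distributions. They are smooth there off $y$, since $L$ is an elliptic pseudodifferential operator.

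Condition (\ref{mod}) enters the proof of Theorem~\ref{T1} only through the next lemma, whose proof is in the Appendix.

\begin{lem}\label{Lfree}
If $b$ has modulus $\omega$ and $\Omega(1)$ is small, then
\begin{align}
|\tR(x,y)-R(x-y)|&\lesssim\Omega(1)R(x-y),\label{f1}\\
|\nabla_x\tR(x,y)|&\lesssim(1\vee|x-y|^{-1})R(x-y),\label{f2}\\
\|(\tR-R)m\|_\infty&\lesssim\omega(1)\|m\|_{C^{1-\alpha/2}}.\label{f3}
\end{align}
In particular $R/2\le\tR\le2R$.
\end{lem}

Writing $b=w-Lw$ with $w=\tR b$, we get $\tE^xA_1=\int_0^1\tP_sw(x)ds+w(x)-\tP_1w(x)$. Therefore
\begin{equation}\label{disp}
|\tE^xX_1-x|\le3\|\tR b\|_\infty.
\end{equation}
We also have $\tR b(x)=\int(y-x)[\tR(x,y)-R(x-y)]dy$. By scaling, the bound $|\tG^{1/t}_\Rd-G^{1/t}_\Rd|\le\eps G^{1/t}_\Rd$ implies $|\tE^xX_t-x|\lesssim\eps t^{1/\alpha}$. So a condition of the form (\ref{mod}) is necessary for an estimate of the form (\ref{quant}).

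\section{Perturbation formula}\label{s3}

\begin{lem}\label{Lpf}
Let $\Omega(1)$ be small, $G=G^{1,V}$ and $\tG=\tG^{1,V}$. Then $\sup\tG/G<\infty$, and for $x\ne y$ we have the absolutely convergent representation
\begin{equation}\label{pf}
\tG(x,y)=G(x,y)+\int G(x,z)\,b(z)\cdot\nabla_z\tG(z,y)\,dz.
\end{equation}
\end{lem}

\begin{proof}
We have $\tG\le2R$ and $G\ge\int_0^\infty e^{-(1+\|V\|_\infty)t}p_t\,dt\ge c_VR$. Let $v=\tG(\cdot,y)$. Since $v=\tR(\cdot,y)-\tR(Vv)$, the gradient of $v$ satisfies (\ref{f2}) with a constant depending on $V$. Furthermore,
$$(1+V-\fl)\big(v-G(\cdot,y)\big)=b\cdot\nabla v.$$
Testing this against $Gf$, $f\in C_c^\infty$, gives (\ref{pf}) for almost every $x$. Both sides are continuous in $x\ne y$.
\end{proof}

The rest of this section concerns $\fl$ alone. Here $G$ is either $G^{\lambda,V}$ with $\lambda>0$, or $G^\lambda_D$ with $\lambda\ge0$. We denote
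$$G_x=G(x,\cdot)=G(\cdot,x),\qquad[u]_{z,r}=P_{r^\alpha}u(z).$$
For $u\ge0$, (\ref{pt}) gives $[u]_{z,r}\approx[u]_{z',r'}$ if $|z-z'|\lesssim r\approx r'$. The first inequality below is a variant of the lower bound in the factorization of harmonic functions in \cite{BKK}. We give a direct proof.

\begin{lem}\label{L3G}
For $x\ne y$, $z\in\Rd$ and $r>0$,
\begin{equation}\label{3G}
r^{d-\alpha}[G_x]_{z,r}[G_y]_{z,r}\lesssim G(x,y).
\end{equation}
If $\lambda=1$, then also $\int[G_x]_{z,1}[G_y]_{z,1}\,dz\lesssim G(x,y)$.
\end{lem}

\begin{proof}
The left-hand sides are lower semicontinuous in $(x,y)$, so it suffices to prove the inequalities almost everywhere. By (\ref{pen}) and monotone convergence as $\lambda\downarrow0$, we may assume that $G=G^{\lambda,V}$.

Let $\varphi=p_{r^\alpha}(\cdot-z)$. Define $k(\xi,\eta)=c\,r^{d-\alpha}\varphi(\xi)\varphi(\eta)$ for the first inequality and $k(\xi,\eta)=c\,p_2(\xi-\eta)$ for the second. In terms of composition of kernels, each inequality says that $GkG\lesssim G$. For small $c$ we have
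$$k(\xi,\eta)\le\nu(\xi-\eta),\qquad kGk\le k.$$
Indeed, the former bound follows from (\ref{pt}) and $|\xi-z|\vee|\eta-z|\ge|\xi-\eta|/2$. The latter follows from $\int\varphi\,G\varphi\le\int_0^\infty p_{2r^\alpha+t}(0)dt\lesssim r^{\alpha-d}$ and $p_2*R*p_2\lesssim p_2$, respectively.

Let $0\le f\in C_c^\infty$ and $w=Gf-\frac12GkGf$. The function $w$ is smooth, vanishes at infinity, and
$$(\lambda+V-\fl)w+kw=f+\tfrac12(k-kGk)Gf\ge0.$$
At a point $\xi$ the left-hand side equals
$$\big(\lambda+V(\xi)+k\one(\xi)\big)w(\xi)-\mathrm{p.v.}\!\int\big(w(\eta)-w(\xi)\big)\big(\nu(\eta-\xi)-k(\xi,\eta)\big)d\eta.$$
This would be negative at a negative minimum of $w$. Thus $w\ge0$, and $GkG\le2G$.
\end{proof}

\begin{lem}\label{Lsub}
If $|z-x|\ge8r$, then $\sup_{B(z,4r)}G_x\lesssim[G_x]_{z,r}$. If in addition $G=G_D^\lambda$, $D$ has exterior balls of radius $r$, $z\in D$ and $\sigma=r\wedge(\delta(z)/16)$, then
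\begin{equation}\label{decay}
[G_x]_{z,\sigma}\lesssim(\sigma/r)^{\alpha/2}[G_x]_{z,r}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Gamma$ be a ball or an annulus with $x\notin\overline\Gamma$, and let $P_\Gamma$ be its Poisson kernel for $\fl$. By the strong Markov property,
\begin{equation}\label{smv}
G_x(w)\le\int P_\Gamma(w,\eta)G_x(\eta)\,d\eta,\qquad w\in\Gamma.
\end{equation}
If $\Gamma$ is a ball of radius $s$ or an annulus of radii $s/2$ and $s$, then by \cite{CS} and scaling
$$P_\Gamma(w,\eta)\lesssim\frac{\dist(w,\Gamma^c)^{\alpha/2}}{\dist(\eta,\Gamma)^{\alpha/2}(1+\dist(\eta,\Gamma)/s)^{\alpha/2}|w-\eta|^d}.$$
For $w\in B(z,4r)$ we take $\Gamma=B(w,s)$ and average (\ref{smv}) over $r<s<2r$. The averaged kernel is $\lesssim p_{r^\alpha}(\eta-z)$, which proves the first assertion.

We next claim that $G_x(w)\lesssim(\delta(w)/r)^{\alpha/2}[G_x]_{z,r}$ for $w\in B(z,r)$. We may assume that $0<\delta(w)<r/4$. Let $B(\xi,r/2)$ be an exterior ball at a point of $\partial D$ nearest to $w$, and let $\Gamma=B(\xi,r)\setminus\overline{B(\xi,r/2)}\subset B(z,3r)$. Since $G_x$ vanishes on the inner ball, only points with $|\eta-w|\ge r/4$ contribute to (\ref{smv}). The claim now follows from the first assertion.

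To prove (\ref{decay}) we may assume that $\sigma<r$. On $B(z,r)$ we integrate the claim against $p_{\sigma^\alpha}(w-z)$, using $\delta(w)\le16\sigma+|w-z|$. Outside this ball we use $p_{\sigma^\alpha}(w-z)\lesssim(\sigma/r)^\alpha p_{r^\alpha}(w-z)$.
\end{proof}

For $\lambda=1$ and fixed $x\ne y$ we define
$$\rho(z)=\tfrac1{16}\big(1\wedge|z-x|\wedge|z-y|\big),\qquad H(z)=\rho(z)^{-\alpha}[G_x]_{z,\rho(z)}[G_y]_{z,\rho(z)}.$$
If $|z'-z|\le\rho(z)$, then $\rho(z)\le2\rho(z')$ and $H(z')\approx H(z)$.

\begin{lem}\label{LH}
If $q\ge0$ is nondecreasing on $(0,1]$ and the drift $a$ satisfies (\ref{kato}), then
$$\int q\big((2\rho)^\alpha\big)H\,dz\lesssim G(x,y)\int_0^1q(t)\frac{dt}t,\qquad\int|a|\,\rho^{\alpha-1}H\,dz\lesssim K(1)\,G(x,y).$$
\end{lem}

\begin{proof}
On $B(x,1)\cup B(y,1)$ we use $H\lesssim\rho^{-d}G(x,y)$, which is (\ref{3G}). Elsewhere $\rho=1/16$ and $H(z)\approx[G_x]_{z,1}[G_y]_{z,1}$. This product varies by a bounded factor on each unit ball. We apply the second part of Lemma~\ref{L3G}, noting that $q(8^{-\alpha})\lesssim\int_0^1q(t)dt/t$ and $\int_{B(z,1)}|a|\le K(1)$.
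\end{proof}

\section{Local results}\label{s4}

In this section $b$ has modulus $\omega$ and $\Omega(1)$ is small. For $u\ge0$ we let
$$\|u\|_{z,r}=\sup_{B(z,4r)}u+[u]_{z,r}.$$
Multiplication by a cut-off function $\chi$ would produce the term $b\cdot\nabla\chi$, which we cannot bound. We therefore localize by taking a smoothed minimum with a potential.

\begin{lem}\label{Lext}
Let $v\ge0$ and $\|v\|_{0,1}\le1$. Suppose that on $B_4$ the function $v$ is smooth and $Lv\ge0$. Then there is $W\in C_b^\infty$ such that $W=2-v$ on $B_1$ and $m=(1-L)W$ satisfies
\begin{equation}\label{ext}
\|m\|_1+\big\|R|m|\big\|_\infty\lesssim1.
\end{equation}
If $Lv=\mu v$ on $B_4$ with a constant $\mu\in[0,1]$, then also $|\nabla v(0)|+\|m\|_{C^{1-\alpha/2}}\lesssim1$.
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Let $g=3(1-\fl)\chi$ and $\Psi=\tR g$. Since $|g|\lesssim p_1$ and $Rg=3\chi$, (\ref{f1}) gives $|\Psi-3\chi|\le1/4$ and $|\Psi|\lesssim p_1$. Fix a smooth concave function $F$ with $F(s)=s\wedge0$ for $|s|\ge1/2$, and let
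$$h=2-v\one_{B_4}-\Psi,\qquad W=\Psi+F(h).$$
On $B_1$ we have $h\le-3/4$, so $W=2-v$. Off $B_2$ we have $h\ge3/4$, so $F(h)=0$. Hence $W\in C_b^\infty$, $|W|\lesssim p_1$ and
$$m=g+F(h)-LF(h).$$
On $B_3$ the function
\begin{equation}\label{Lh}
Lh=-Lv+\nu*(v\one_{B_4^c})-\Psi+g
\end{equation}
is bounded above by a constant. By concavity $LF(h)\le F'(h)Lh$ there, and $0\le F'\le1$. Off $B_{5/2}$ we have $LF(h)=\nu*F(h)=O(p_1)$. It follows that $m\ge-cp_1$ on $\Rd$, that is, $|m|\le m+2cp_1$. Since $\tR m=W$,
$$R|m|\le2\tR|m|\le2W+4c\tR p_1\lesssim p_1.$$
Taking the supremum and the integral, we obtain (\ref{ext}).

Now let $Lv=\mu v$ on $B_4$. On $B_{1/2}$ we have $LF(h)=Lh+O(1)$, hence $|m|\lesssim1$. By (\ref{f2}) and (\ref{ext}), $|\nabla v(0)|=|\nabla\tR m(0)|\lesssim1$. Applying this after scaling to the balls $B(z,1/2)$, we get $|\nabla v|\lesssim1$ on $B_{7/2}$. Also $|\nabla\Psi|\lesssim1$ by (\ref{f2}). Thus $h$ is Lipschitz on $B_{7/2}$, $F(h)$ is Lipschitz on $\Rd$, and $Lh$ is Lipschitz on $B_3$ by (\ref{Lh}), all with constants $\lesssim1$. For $x\in B_3$,
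\begin{gather*}
LF(h)(x)=F'(h(x))Lh(x)+\int E(x,\xi)\nu(\xi)\,d\xi,\\
E(x,\xi)=F(h(x+\xi))-F(h(x))-F'(h(x))\big(h(x+\xi)-h(x)\big).
\end{gather*}
If $|\xi|<1/2$ and $x,x'\in B_3$, then $|E(x,\xi)|\lesssim|\xi|^2$ and $|E(x,\xi)-E(x',\xi)|\lesssim|\xi|^2\wedge|x-x'|$. So this part of the integral is bounded in $C^{1-\alpha/2}(B_3)$. The remaining part is Lipschitz, because $h$ is bounded and $\nu\one_{B_{1/2}^c}$ has bounded variation. Finally, $\nu*F(h)$ is Lipschitz off $B_{5/2}$. This gives the bound for $\|m\|_{C^{1-\alpha/2}}$.
\end{proof}

\begin{lem}\label{Lloc}
Let $0<r\le1$ and $u,v\ge0$. Suppose that on $B(z,4r)$ both functions are smooth, $\fl u\ge0$ and $Lv\ge0$. Let $\psi\in C_c^\infty(B(z,r))$ and $|\nabla^j\psi|\lesssim r^{-j}$ for $j=0,1,2$. Then
\begin{equation}\label{loc}
\Big|\int\psi u\,b\cdot\nabla v\Big|\lesssim\Omega(r^\alpha)\,r^{d-\alpha}\|u\|_{z,r}\|v\|_{z,r}.
\end{equation}
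If $Lv=v$ on $B(z,4r)$, then $\Omega(r^\alpha)$ may be replaced by $\omega(r^\alpha)$, and $|\nabla v(z)|\lesssim\|v\|_{z,r}/r$.
\end{lem}

\begin{proof}
By scaling we may assume that $z=0$, $r=1$ and $\|u\|_{0,1}=\|v\|_{0,1}=1$. The equation $Lv=v$ then becomes $Lv=\mu v$ with $\mu\le1$. Let $W$ and $m$ be given by Lemma~\ref{Lext}. The same lemma with zero drift gives $U$ equal to $2-u$ on $B_1$, with $\|(1-\fl)U\|_1\lesssim1$. Since $R$ and $\nabla R$ are integrable,
$$\|U\|_1+\|\nabla U\|_1+\|\fl U\|_1\lesssim1.$$
The function $\fl(\psi U)-\psi\fl U-U\fl\psi$ equals
$$\int\big(\psi(\cdot+\xi)-\psi\big)\big(U(\cdot+\xi)-U\big)\nu(\xi)\,d\xi,$$
and its $L^1$ norm is $\lesssim\int(1\wedge|\xi|^2)\nu(\xi)d\xi$. Hence $f=\psi u=\psi(2-U)$ satisfies $\|(1-\fl)f\|_1\lesssim1$.

We have $b\cdot\nabla W=(1-\fl)W-m$, so $R(b\cdot\nabla W)=W-Rm=(\tR-R)m$. Therefore
$$\int f\,b\cdot\nabla v=-\int f\,b\cdot\nabla W=-\int(1-\fl)f\cdot(\tR-R)m.$$
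By (\ref{f1}) and (\ref{ext}), $\|(\tR-R)m\|_\infty\lesssim\Omega(1)$, which proves (\ref{loc}). The last assertions follow from (\ref{f3}) and the second part of Lemma~\ref{Lext}.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{s5}

We will use Whitney partitions. Let $O$ be open and let $\sigma>0$ be a function on $O$ with Lipschitz constant $1/16$ and $\sigma\le\dist(\cdot,O^c)/16$. Then there are balls $B(z_i,r_i)$ of bounded overlap with $r_i=\sigma(z_i)$, and nonnegative $\psi_i\in C_c^\infty(B(z_i,r_i))$ such that $\sum\psi_i=1$ on $O$ and $|\nabla^j\psi_i|\lesssim r_i^{-j}$ for $j\le2$.

\medskip\noindent Step 1. We prove (\ref{quant}) for smooth drifts. By scaling and (\ref{pen}) it suffices to compare $G=G^{1,V}$ and $\tG=\tG^{1,V}$, uniformly in $V$, when $I(1)$ is small. By Lemma~\ref{Lpf}, $M=\sup\tG/G$ is finite.

Fix $x\ne y$ and take the Whitney partition of $\Rd\setminus\{x,y\}$ for the function $\rho$. Let $u=G_x$ and $v=\tG(\cdot,y)\le MG_y$. Off $\{x,y\}$ we have $\fl u=(1+V)u\ge0$ and $Lv=(1+V)v\ge0$. By (\ref{pf}) and Lemmas~\ref{Lloc}, \ref{Lsub} and~\ref{LH},
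\begin{align*}
|\tG(x,y)-G(x,y)|&\le\sum_i\Big|\int\psi_iu\,b\cdot\nabla v\Big|\lesssim M\sum_i\Omega(r_i^\alpha)\,r_i^dH(z_i)\\
&\lesssim M\int\Omega\big((2\rho)^\alpha\big)H\,dz\lesssim M\,I(1)\,G(x,y).
\end{align*}
Thus $M\le1+cI(1)M$. Hence $M\le2$, and (\ref{quant}) follows.

\medskip\noindent Step 2. Consider any smooth drift and a bounded $D$, and suppose that
\begin{equation}\label{lam}
\tfrac14G_D^\lambda\le\tG_D^\lambda\le4G_D^\lambda
\end{equation}
for some $\lambda>0$. We will deduce (\ref{main}). In this step $C$ depends on $d$, $\alpha$, $\lambda$ and an upper bound for $\diam D$.

Lemmas~\ref{L3G} and~\ref{Lsub} give $G_D(x,z)G_D(z,y)\lesssim(|x-z|\wedge|y-z|)^{\alpha-d}G_D(x,y)$. We integrate this over $z\in D$. We also apply (\ref{3G}) with $z\in D$ and $r=\diam D$. With $s=G_D\one$ we obtain
\begin{equation}\label{iu}
(G_D)^2\le CG_D,\qquad s(x)s(y)\le CG_D(x,y).
\end{equation}
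If $p_D$ is the Dirichlet heat kernel of $\fl$, then $(G_D)^2=\int_0^\infty t\,p_D\,dt$. By Jensen's inequality,
$$G_D^\lambda(x,y)\ge G_D(x,y)\exp\big(-\lambda(G_D)^2(x,y)/G_D(x,y)\big)\ge G_D(x,y)/C.$$
Since $\tG_D\ge\tG_D^\lambda$, the lower bound in (\ref{main}) follows.

For the upper bound let $S=\tG_D^\lambda\le4G_D$, and fix an integer $n>d/\alpha$. The resolvent equation gives
$$\tG_D=\sum_{j=1}^{n+2}\lambda^{j-1}S^j+\lambda^{n+2}S\,\tG_D\,S^{n+1}.$$
The sum is at most $CG_D$ by (\ref{iu}). Since $G_D(x,y)\lesssim|x-y|^{\alpha-d}$, the kernel $(G_D)^n$ is bounded, so $S^{n+1}(z,y)\le Cs(y)$. Every jump longer than $\diam D$ takes the process out of $D$, so $\tG_D\one\le C$. The last term is therefore at most $Cs(x)s(y)\le CG_D(x,y)$.

As $I(1/\lambda)\to0$ when $\lambda\to\infty$, Steps 1 and 2 prove (i) for smooth drifts.

\medskip\noindent Step 3. We prove (ii) for a smooth drift $b+a$, where $b$ has modulus $\omega$ and $a$ satisfies (\ref{kato}). By Step 2 we only need (\ref{lam}) for one $\lambda=\lambda(d,\alpha,\omega,K,r_0)$. After scaling we may assume that $\lambda=1$, $r_0\ge1$, and $\Omega(1)$ and $K(1)$ are small.

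Let $G$, $\tG$ and $\hat G$ be the Green functions of $D$ with $\lambda=1$ for the drifts $0$, $b$ and $b+a$. Every smooth drift has a modulus of the form $ct^{1-1/\alpha}$. Therefore Steps 1 and 2 show that $M=\sup\tG/G$ and $\hat M=\sup\hat G/G$ are finite.

Fix $x\ne y$ in $D$ and let $\sigma=\rho\wedge(\delta/16)$. By (\ref{decay}),
\begin{equation}\label{H1}
[G_x]_{z,\sigma(z)}[G_y]_{z,\sigma(z)}\lesssim\sigma(z)^\alpha H(z),\qquad z\in D\setminus\{x,y\}.
\end{equation}
The function $v=\tG(\cdot,y)$ satisfies $Lv=v$ on $D\setminus\{y\}$. By Lemmas~\ref{Lsub} and~\ref{Lloc},
\begin{equation}\label{H2}
G(x,z)|\nabla_z\tG(z,y)|\lesssim M\sigma(z)^{\alpha-1}H(z)\le M\rho(z)^{\alpha-1}H(z).
\end{equation}

We claim that for almost every $y$,
\begin{equation}\label{pfD}
\hat G(x,y)=\tG(x,y)+\int_D\hat G(x,z)\,a(z)\cdot\nabla_z\tG(z,y)\,dz.
\end{equation}
Indeed, let $g\in C_c^\infty(D)$ and $w=\tG g$. Then $(1-L-a\cdot\nabla)w=g-a\cdot\nabla w$ on $D$, and $w$ tends to $0$ at $\partial D$ by Lemma~\ref{Lsub}. We apply Dynkin's formula for the drift $b+a$ on $U\Subset D$ and let $U\uparrow D$. Dominated convergence applies by (\ref{H2}) and Lemma~\ref{LH}. We get $w=\hat G(g-a\cdot\nabla w)$, which is (\ref{pfD}). The argument does not use the smallness of $a$. Taking $-b$ in place of $a$, we see that (\ref{pf}) also holds on $D$.

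We now use the Whitney partition of $D\setminus\{x,y\}$ for the function $\sigma$. By the second part of Lemma~\ref{Lloc}, (\ref{H1}) and Lemma~\ref{LH},
$$|\tG(x,y)-G(x,y)|\lesssim M\sum_i\omega(r_i^\alpha)\,r_i^dH(z_i)\lesssim M\,\Omega(1)\,G(x,y).$$
As in Step 1, this yields $G/2\le\tG\le2G$. Next, (\ref{pfD}), (\ref{H2}) and Lemma~\ref{LH} give $|\hat G-\tG|\lesssim\hat MK(1)G$. Since $K(1)$ is small, we obtain first $\hat M\le4$ and then $\hat G\ge G/4$.

\medskip\noindent Step 4. Let $X$ be the limit of processes $X^n$ with smooth drifts, and let $\tG^\lambda_{D,n}$ be their Green operators. By Skorokhod's representation we may assume that $X^n\to X$ almost surely. Let $U\Subset D$. Up to a small change of time, the paths of $X^n$ are locally uniformly close to those of $X$. Hence
$$\tau_U(X)\le\liminf_n\tau_D(X^n),\qquad\limsup_n\tau_U(X^n)\le\tau_D(X).$$
Because of long jumps, the times $\tau_U(X^n)$ have exponential tails uniformly in $n$. By Fatou's lemma, for $0\le g\in C_c(D)$,
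$$\tG_U^\lambda g\le\liminf_n\tG^\lambda_{D,n}g,\qquad\limsup_n\tG^\lambda_{U,n}g\le\tG_D^\lambda g.$$
We insert the estimates for $X^n$ on $D$ and on $U$, and let $U\uparrow D$. In (ii) we take $U=\{\delta>\eps\}$. This set again has exterior balls of radius $r_0$, as one sees by enlarging those of $D$ by $\eps$. The proof is complete.\qed

\section{Proofs of Theorems~\ref{T2} and~\ref{T3}}\label{s6}

In this section $G=G_D$ and $\tG=\tG_D$. If $D$ is bounded and $C^{1,1}$ and $b$ is smooth, then by \cite[Lemmas 11 and 12]{BJ12} we have
\begin{gather}
\tG(x,y)=G(x,y)+\int_D\tG(x,z)\,b(z)\cdot\nabla_zG(z,y)\,dz,\label{bj1}\\
\int_DG(x,z)|\nabla_zG(z,y)|\,dz\le C_DG(x,y).\label{bj2}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{T2}{\rm(ii)}]
The function $h_0(r)=r^{1-\alpha}\omega(r^\alpha)$ is nonincreasing, and $r^{\alpha-1}h_0(r)$ is nondecreasing. Averaging $h_0(rs)$ against a smooth density on $1<s<2$, we get a smooth function $h$ on $(0,1/2)$ with $h_0\lesssim h\le h_0$ and $(1-\alpha)h\le rh'\le0$.

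Fix a small $r_1$ and $\zeta\in C_c^\infty(B_{2r_1})$ equal to $1$ on $B_{r_1}$. For $0<\eps<r_1$ let $\langle x\rangle=(|x|^2+\eps^2)^{1/2}$ and
\begin{equation}\label{ex1}
b=c_1(e_d\partial_1-e_1\partial_d)\big[\zeta(x)\,x_1\,h(\langle x\rangle)\big].
\end{equation}
Then $\dv b=0$ and $|b|\lesssim c_1h(\langle x\rangle)$. On $B_{r_1}$ we have $b\cdot e_d\ge c_1(2-\alpha)h(\langle x\rangle)$.

We first check (\ref{mod}). The second difference $\langle x+\xi\rangle+\langle x-\xi\rangle-2\langle x\rangle$ is nonnegative, and it is at least $|\xi|$ for $|\xi|\ge2\langle x\rangle$. Hence $\fl\langle x\rangle\ge3c_0\langle x\rangle^{1-\alpha}$ with $c_0=c_0(d,\alpha)>0$. We take $c_1$ so small that $|b|\le c_0\langle x\rangle^{1-\alpha}$. For $Y=\tE^x\int_0^t\langle X_s\rangle^{1-\alpha}ds$, Dynkin's formula gives
$$2c_0Y\le\tE^x\langle X_t\rangle-\langle x\rangle\le\EE|Z_t|+c_0Y,$$
so $Y\lesssim t^{1/\alpha}$. Since $h_0(r)\le\omega(t)(r^{1-\alpha}+t^{1/\alpha-1})$, we get $\tE^x|A_t|\lesssim c_1t^{1/\alpha}\omega(t)$. Thus $b$ has modulus $\omega$ for some $c_1>0$ independent of $\eps$.

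Let $D=B(e_d,1)$ and $y=e_d$. By the explicit formula for the Green function of the ball \cite{La}, $\nabla_zG(z,y)$ points towards $y$ and has length $\approx\delta(z)^{\alpha/2-1}$ near $\partial D$. As $r_1$ is small,
$$b(z)\cdot\nabla_zG(z,y)\gtrsim c_1h(\langle z\rangle)\delta(z)^{\alpha/2-1},\qquad z\in D\cap B_{r_1}.$$
Off $B_{r_1}$ the drift is bounded uniformly in $\eps$. Suppose that (\ref{main}) holds uniformly in $\eps$. Then (\ref{bj1}) and (\ref{bj2}) show that
$$\int_{D\cap B_{r_1}}\frac{G(x,z)}{G(x,y)}\,h(\langle z\rangle)\,\delta(z)^{\alpha/2-1}dz$$
is bounded in $x$ and $\eps$. Take $x=te_d$. If $z_d>|z|/2$ and $2t<|z|<r_1$, then $\delta(z)\approx|z|$ and $G(x,z)/G(x,y)\approx|z|^{\alpha/2-d}$. Letting $t,\eps\to0$ we get $\int_0^{r_1}r^{\alpha-2}h(r)dr<\infty$. This contradicts $\Omega(1)=\infty$.
\end{proof}

The next example perforates a ball by small holes at the critical density of homogenization theory \cite{CiM}. This is done at every scale around the origin.

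\begin{proof}[Proof of Theorem~\ref{T2}{\rm(i)}]
We may assume that $\Omega(1)<\infty$. Indeed, replace $\omega(t)$ by $\omega(t)\wedge\log^{-2}(A/t)$, where $A$ is so large that both monotonicity conditions persist. If $\omega(t)\ge\log^{-2}(A/t)$ for some small $t$, then the interval $[t,\sqrt t]$ contributes at least a fixed positive amount to the new $I(1)$. So $I(1)$ remains infinite.

Let $n=d+1-\alpha$ and fix $\kappa$ with $(d+1)/n<\kappa<d/(d-\alpha)$. We will choose a large $N$, a small $\eta$, and then a large $j_0$, all depending only on $d$ and $\alpha$. For $j\ge j_0$ let
$$r_j=2^{-j},\qquad\ell_j=r_j^2,\qquad t_j=r_j^{1+\kappa},\qquad s_j=\eta\,r_j^{1+d/(d-\alpha)},$$
so that $s_j\ll t_j\ll\ell_j$. Let $\Xi_j=\ell_j\mathbb Z^d\cap B(r_je_1,r_j/8)$ and $Q_j=B(r_je_1,r_j/4)$. The balls $Q_j$ are disjoint. We define
$$w=\sum_{j\ge j_0}w_j,\qquad w_j(z)=\omega(s_j^\alpha)\sum_{\xi\in\Xi_j}|z-\xi|^{1-\alpha}\one_{\{s_j<|z-\xi|<t_j\}}.$$

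a) We show that there is $c_1>0$ such that every smooth $b$ with $|b|\le c_1w$ has modulus $\omega$. The integral of $w_j$ over a ball of radius $r\le1$ is $\lesssim\omega(r^\alpha)(r\wedge r_j)^n$. For $r\le s_j$ this holds because $w_j\le\omega(r^\alpha)r^{1-\alpha}$. For $s_j<r\le\ell_j$ the ball meets boundedly many of the shells. For $r>\ell_j$ it meets $\lesssim((r\wedge r_j)/\ell_j)^d$ shells, and $t_j^n\le r_j^{n+d+1}$. Since the ball meets boundedly many $Q_j$ with $r_j\ge r$, summation gives
$$\int_{B(x,r)}w\lesssim\omega(r^\alpha)r^n,\qquad x\in\Rd,\ r\le1.$$
As $\Omega(1)<\infty$, the function $w$ satisfies a Kato condition (\ref{kato}). By \cite[Theorem 2]{BJ07}, $\tp_t\le Cp_t$ for $t\le1$, where $C$ depends on the drift only through $K$. Thus $\tE^x|A_t|\le Cc_1\int_0^tP_sw(x)ds\lesssim Cc_1t^{1/\alpha}\omega(t)$. In the last step we used $\int_0^tp_s(z)ds\lesssim|z|^{\alpha-d}\wedge t^2|z|^{-d-\alpha}$, summing over dyadic annuli for $|z|\le t^{1/\alpha}$ and over balls of radius $t^{1/\alpha}$ elsewhere. This proves a).

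For $J>j_0$ we consider the $C^{1,1}$ open set
$$D=B_2\setminus\bigcup_{j_0\le j\le J}\bigcup_{\xi\in\Xi_j}\overline{B(\xi,s_j)}.$$
Let $y=-e_1$, $u=G(0,\cdot)$ and $v=G(\cdot,y)$. We will prove that
\begin{equation}\label{block}
\int u\,w_j\,|\nabla v|\gtrsim j\,\omega(s_j^\alpha)\,G(0,y),\qquad j_0\le j\le J.
\end{equation}
We fix $j$, drop it from $r_j$, $\ell_j$, $t_j$, $s_j$, and write $\bar u=[u]_{0,r}$, $\bar v=[v]_{0,r}$.

b) We have $G(0,y)\lesssim r^{d-\alpha}\bar u\bar v$. Indeed, let $\tau=\tau_{D\cap B_r}$. Dynkin's formula for a bump function gives $\PP^0(Z_\tau\notin B_r)\lesssim r^{-\alpha}\EE^0\tau$. We use Lemma~\ref{Lsub} on $B_{4r}$ and the L\'evy system of $Z$ outside $B_{4r}$, and obtain $v(0)=\EE^0v(Z_\tau)\lesssim r^{-\alpha}\bar v\,\EE^0\tau$. Finally, $\EE^0\tau\le\int_{B_r}u\lesssim r^d\bar u$.

c) If $\xi\in\Xi_j$ and $Ns\le|z-\xi|\le t$, then $u(z)\gtrsim\bar u$ and $v(z)\gtrsim\bar v$. Recall that $Z$ started at $z\notin B(\xi,s)$ hits $\overline{B(\xi,s)}$ with probability $\approx(s/|z-\xi|)^{d-\alpha}$, see \cite{La}. Summing over $\Xi_j$, we see that it hits some hole in $Q_j$ with probability
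$$\lesssim N^{\alpha-d}+s^{d-\alpha}\ell^{-d}r^\alpha=N^{\alpha-d}+\eta^{d-\alpha}.$$
We make this probability at most $1/4$. Since $\PP^z(\tau_{Q_j}>cr^\alpha)\ge1/2$ for small $c$, we get $\EE^z\tau_{D\cap Q_j}\gtrsim r^\alpha$. Hence $[G_z]_{0,r}\gtrsim r^{\alpha-d}$, and c) follows from (\ref{3G}).

d) Let $B=B(\xi,\ell/2)$ and $f(z)=\EE^zv(Z_{\tau_B})$. Let $T$ be the hitting time of $\overline{B(\xi,s)}$. By the strong Markov property,
$$f(z)-v(z)=\EE^z[f(Z_T);\,T<\tau_B].$$
Let $s\le|z-\xi|\le t$. The function $f$ is nonnegative and $\alpha$-harmonic in $B$, so $|\nabla f|\le d\,f/\dist(\cdot,B^c)$ by \cite[Lemma 3.2]{BKN}. Thus $f(z)=f(\xi)(1+O(|z-\xi|/\ell))$. The probability of hitting the hole after $\tau_B$ is $\lesssim(s/\ell)^{d-\alpha}$, so $\PP^z(T<\tau_B)\approx(s/|z-\xi|)^{d-\alpha}$. In comparison with this quantity $|z-\xi|/\ell$ is negligible, because
$$t^n/(\ell s^{d-\alpha})=\eta^{\alpha-d}r^{\kappa n-d-1}\to0\quad\text{as }j\to\infty.$$
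For large $j_0$ we conclude that $1-v(z)/f(\xi)\approx(s/|z-\xi|)^{d-\alpha}$, with constants independent of $N$. In particular $f(\xi)\gtrsim\bar v$ by c). If $N$ is large, $|e|=1$ and $Ns\le\varrho\le t/N$, then
$$v(\xi+N\varrho e)-v(\xi+\varrho e)\gtrsim\bar v\,(s/\varrho)^{d-\alpha}.$$
Integrating in polar coordinates and using c), we obtain
$$\int_{\varrho<|z-\xi|<N\varrho}u(z)\,|z-\xi|^{1-\alpha}|\nabla v(z)|\,dz\gtrsim s^{d-\alpha}\bar u\bar v.$$
There are $\gtrsim j$ disjoint shells of this form around each $\xi$, and $s^{d-\alpha}\,\#\Xi_j\approx r^{d-\alpha}$. Together with b), this proves (\ref{block}).

To conclude, we take $b=c_1\varphi\nabla v/(|\nabla v|^2+\eps^2)^{1/2}$, where $\varphi\in C_c^\infty(D\setminus\{y\})$ and $0\le\varphi\le w$. This drift has modulus $\omega$ by a), and $b\cdot\nabla v\ge0$. If (\ref{main}) holds with a constant $C$, then (\ref{bj1}) gives $\int u\,b\cdot\nabla v\le C^2G(0,y)$. Letting $\eps\to0$ and $\varphi\uparrow\sum_{j\le J}w_j$, we get
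$$\sum_{j_0\le j\le J}j\,\omega(s_j^\alpha)\lesssim C^2/c_1.$$
The interval $[s_{j+1}^\alpha,s_j^\alpha]$ contributes $\lesssim j\,\omega(s_j^\alpha)$ to $I(1)$. Hence the left-hand side is unbounded in $J$, and no common constant $C$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The constants may now also depend on $\beta$, $\gamma$ and $p$.

I. Assume (\ref{range}) and let $\beta_0=(\alpha-1)/2$. If $\beta<\beta_0$, then $H^{-\beta,p}\subset H^{-\beta_0,q}$ for some $q\ge p$ with $d/q<\beta_0$, and so $\dv b\in H^{-\beta_0-1,q}=H^{\beta_0-\alpha,q}$. We may therefore assume that $\beta\ge\beta_0$ and $\gamma=\alpha-\beta$. Let $\theta=\alpha-1-\beta-d/p>0$. In the Appendix we verify that
\begin{equation}\label{prod}
\|b\cdot\nabla w\|_{H^{-\beta,p}}\lesssim\|b\|\,\|w\|_{H^{\alpha-\beta,p}}.
\end{equation}
The operator $1-\fl$ is an isomorphism from $H^{\alpha-\beta,p}$ onto $H^{-\beta,p}$. By (\ref{prod}) so is $1-L$ when $\|b\|$ is small. Note that $H^{\alpha-\beta,p}\subset C_0\cap C^1_b$.

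For $r\le1$ and $s\ge0$ we have $\|f(r\,\cdot)\|_{H^{-s,p}}\lesssim r^{-s-d/p}\|f\|_{H^{-s,p}}$. Since $\beta-d/p\ge\theta$, it follows that $\|r^{\alpha-1}b(r\,\cdot)\|\lesssim r^\theta\|b\|$. By scaling, for $\lambda\ge\lambda_0(\|b\|)$ the operator $(\lambda-L)^{-1}$ exists, depends continuously on $b$, and
\begin{equation}\label{res}
\|(\lambda-L)^{-1}f\|_\infty\lesssim\lambda^{-(1+\theta)/\alpha}\|f\|_{H^{-\beta,p}}.
\end{equation}

Let $b_n$ be mollifications of $b$, and let $L_n$ be the corresponding operators. The drifts $b_n$ are smooth, $\|b_n\|\le\|b\|$ and $\|b_n-b\|\to0$. By (\ref{disp}), scaling and (\ref{res}) with $f=b_n$, their mean displacement is $\lesssim t^{(1+\theta)/\alpha}\|b\|$ for $t\le1/\lambda_0$. By the Markov property $\sup_x|\tE^xX_t-x|$ is subadditive in $t$. So all $b_n$ have a common modulus $\omega(t)=Ct^{\theta/\alpha}$.

The resolvents $(\lambda-L_n)^{-1}$ converge strongly on $C_0$. For $f\in C_c^\infty$, (\ref{prod}) and (\ref{res}) show that $\lambda(\lambda-L_n)^{-1}f-f=(\lambda-L_n)^{-1}L_nf\to0$ as $\lambda\to\infty$, uniformly in $n$. By the Trotter--Kato theorem the semigroups converge to a Feller semigroup. It is conservative, since for large $\lambda$ the resolvent kernels are dominated by $2G_\Rd^\lambda$, see (\ref{quant}). Convergence of Feller semigroups implies weak convergence of the processes \cite[Theorem 19.25]{Ka}. The limit is thus of class $\mathcal D(\omega)$, and Theorem~\ref{T1}(i) applies.

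II. Let $\beta+d/p\ge\alpha-1$. We take the drifts (\ref{ex1}) for $\omega(t)=1/\log(A/t)$ with large $A$. They have a common compact support and are bounded in $L^{d/(\alpha-1)}$, hence in $H^{-\beta,p}$. They are divergence-free, and we have seen that they admit no common constant in (\ref{main}).

III. It remains to consider $\beta<\alpha-1$ and $\beta+\gamma>\alpha$. We use a resonance of two oscillations, a mechanism also behind the counterexample in \cite{KP}. Decreasing $\gamma$, we may assume that $\alpha-\beta<\gamma<\beta+1$. Let $D=B_1$, let $\zeta\in C_c^\infty$ equal $1$ on $B_2$, and
$$b_N=\zeta N^{\gamma-1}\sin(Nx_1)\,e_1+(e_2\partial_1-e_1\partial_2)\big[\zeta N^{\beta-1}\sin(Nx_1)\big].$$
For fixed $\psi\in C_c^\infty$ and $s\ge0$ we have $\|\psi e^{iNx_1}\|_{H^{-s,p}}=O(N^{-s})$, so $\|b_N\|$ is bounded. On $D$,
$$b_N=N^{\gamma-1}\sin(Nx_1)\,e_1+N^\beta\cos(Nx_1)\,e_2.$$
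Let $\Lambda=N^{\beta+\gamma-\alpha}/2$, which tends to infinity. For $\varphi\in C_c^\infty(D)$ define
\begin{gather*}
\varphi_1=N^{\gamma-1-\alpha}\sin(Nx_1)\partial_1\varphi,\qquad\varphi_2=N^{\beta-\alpha}\cos(Nx_1)\partial_2\varphi,\\
\varphi_3=\Lambda(2N)^{-\alpha}\cos(2Nx_1)\partial_2\varphi.
\end{gather*}
By the Fourier transform, $\fl(\psi e^{iNx_1})=-N^\alpha\psi e^{iNx_1}+O(N^{\alpha-1})$ uniformly. Since $\gamma-1<\beta<1$, $2\beta<\alpha$ and $\gamma<\alpha$, we have, uniformly on $D$,
\begin{align*}
L\varphi&=N^{\gamma-1}\sin(Nx_1)\partial_1\varphi+N^\beta\cos(Nx_1)\partial_2\varphi+o(\Lambda),\\
L\varphi_1&=-N^{\gamma-1}\sin(Nx_1)\partial_1\varphi+o(\Lambda),\\
L\varphi_2&=-N^\beta\cos(Nx_1)\partial_2\varphi-2\Lambda\sin^2(Nx_1)\partial_2\varphi+o(\Lambda),\\
L\varphi_3&=-\Lambda\cos(2Nx_1)\partial_2\varphi+o(\Lambda).
\end{align*}
Thus $\Phi=\varphi+\varphi_1+\varphi_2+\varphi_3$ is bounded uniformly in $N$, and $L\Phi=-\Lambda\partial_2\varphi+o(\Lambda)$. By Dynkin's formula, $\tG L\Phi=-\Phi$.

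Suppose that (\ref{main}) holds uniformly in $N$. Then $\tG\partial_2\varphi(0)\to0$. Let $g$ be a smooth probability density supported in $B_\eps$, and let $\varphi=\int_0^{1/2}g(\cdot-se_2)ds$. Then $\partial_2\varphi=g-g(\cdot-e_2/2)$ and
$$\tG\partial_2\varphi(0)\ge C^{-1}Gg(0)-C\,G[g(\cdot-e_2/2)](0).$$
The right-hand side does not depend on $N$, and it is positive for small $\eps$ because $Gg(0)\to\infty$. This is a contradiction.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{Lfree}]
The first step is a special case of the argument behind L\^e's stochastic sewing lemma \cite{Le}. In the later steps we drop the drift on short time intervals, a device used for densities in \cite{DF}.

\medskip\noindent Step 1. For $n\ge2$ and $t\le1$ we have
\begin{equation}\label{mom}
\big(\tE^x|A_t|^n\big)^{1/n}\le C_nt^{1/\alpha}\omega(t).
\end{equation}
Indeed, let $e_h(x)=\tE^xA_h=\tE^xX_h-x$, $h_k=2^{-k}t$ and $S_k=\sum_{0\le j<2^k}e_{h_k}(X_{jh_k})$. Since $e_h=hb+o(h)$ uniformly, $S_k\to A_t$ almost surely. With $h=h_k$, the difference $S_{k+1}-S_k$ is the sum of the $2^k$ terms
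$$e_{h/2}(X_{jh})+e_{h/2}(X_{(j+1/2)h})-e_h(X_{jh}).$$
By the Markov property these are martingale differences, and by (\ref{mod}) they are bounded by $3h^{1/\alpha}\omega(t)$. Burkholder's inequality gives $\|S_{k+1}-S_k\|_{L^n}\le C_n2^{k/2}h_k^{1/\alpha}\omega(t)$. This is summable since $\alpha<2$, and $|S_0|\le t^{1/\alpha}\omega(t)$.

\medskip\noindent Step 2. Let $h\le1$ and $\omega(h)\le1$. If $F\in C_b^1$ and $|\nabla F|\le P_hg$ for some $g\ge0$, then
\begin{equation}\label{one}
|\tP_hF-P_hF|\lesssim h^{1/\alpha}\omega(h)P_hg.
\end{equation}
By scaling we may take $h=1$. Write $Z=Z'+J$, where $J$ is the compound Poisson process of the jumps longer than $1$. Let $N$ be the number of these jumps up to time $1$. The function $\Phi=P_1g$ satisfies $\Phi(x+\xi)\lesssim(1+|\xi|)^{d+\alpha}\Phi(x)$, so
\begin{equation}\label{tay}
|F(X_1)-F(x+Z_1)|\lesssim|A_1|\,(1+|A_1|+|Z_1'|)^{d+\alpha}\,\Phi(x+J_1).
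\end{equation}
On $[0,t]$, $t\le1$, the solution of the equation driven by $Z'$ has the law of $X$ conditioned on $J$ having no jump in $[0,t]$. This event has probability bounded below, so that solution also satisfies (\ref{mom}).

Given $J$, the path of $X$ on $[0,1]$ consists of $N+1$ such pieces. Hence the conditional $L^n$ norm of $A_1$ is at most $C_n(N+1)\omega(1)$. The variable $Z_1'$ has all moments and is independent of $J$. So the conditional expectation of (\ref{tay}) is $\lesssim\omega(1)(N+1)^{d+\alpha+1}\Phi(x+J_1)$. Since $(\nu\one_{B_1^c})*p_1\lesssim p_1$, we have $\EE[\Phi(x+J_1)\mid N]\le c^N\Phi(x)$. Summing against the Poisson law of $N$ gives (\ref{one}).

\medskip\noindent Step 3. Let $t\le1$ and $h_k=2^{-k}t$, so that $\sum_{k\ge1}\omega(h_k)\le2\Omega(1)$. For bounded uniformly continuous $f$ let $U_k=\tP_{t-h_k}P_{h_k}f$. Then $U_0=P_tf$, $U_k\to\tP_tf$, and
\begin{equation}\label{tel}
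U_{k+1}-U_k=\tP_{t-2h}(\tP_h-P_h)P_hf,\qquad h=h_{k+1}.
\end{equation}
If $f\ge0$, then (\ref{pt}) and (\ref{one}) give $|(\tP_h-P_h)P_hf|\lesssim\omega(h)P_{2h}f$. Hence $|U_{k+1}-U_k|\lesssim\omega(h_{k+1})U_k$. We multiply these bounds over $k$ and use the Chapman--Kolmogorov equations. With $\eps=c\,\Omega(1)\le1/4$ we obtain
$$e^{-\eps(t+1)}p_t(y-x)\le\tp_t(x,y)\le e^{\eps(t+1)}p_t(y-x),\qquad t>0.$$
This yields (\ref{f1}), because $\int_0^\infty e^{-t/2}p_t\,dt\approx R$.

Now take $f=m\in C^\vartheta$, where $\vartheta=1-\alpha/2$. Then $\|\nabla P_hm\|_\infty\lesssim h^{(\vartheta-1)/\alpha}\|m\|_{C^\vartheta}$. By (\ref{mom}), the difference (\ref{tel}) is $\lesssim\omega(1)h^{\vartheta/\alpha}\|m\|_{C^\vartheta}$. We sum over $k$, and for $t>1$ also over time intervals of length at most $1$. Since $P_s$ is a contraction on $C^\vartheta$, we get $\|(\tP_t-P_t)m\|_\infty\lesssim(t+1)\omega(1)\|m\|_{C^\vartheta}$. This yields (\ref{f3}).

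\medskip\noindent Step 4. Let $0\le f\in C_c^\infty$, $\eta>0$, $f_\eta=f+\eta$ and $F_t=\tP_tf$. As $b$ is smooth,
$$Q=\sup_{0<t\le1,\ x\in\Rd}\frac{t^{1/\alpha}|\nabla F_t(x)|}{P_tf_\eta(x)}$$
is finite. Let $W_k=P_{h_k}F_{t-h_k}$. Then $W_k\to F_t$, and $|\nabla W_1|\lesssim t^{-1/\alpha}P_tf$ by Step 3. For $k\ge1$ and $h=h_{k+1}\le t/4$,
$$W_{k+1}-W_k=P_h(\tP_h-P_h)F_{t-2h},\qquad|\nabla F_{t-2h}|\lesssim Qt^{-1/\alpha}P_hP_{t-3h}f_\eta.$$
By (\ref{one}) and (\ref{pt}), $|\nabla(W_{k+1}-W_k)|\lesssim\omega(h)Qt^{-1/\alpha}P_tf_\eta$. Thus $Q\lesssim1+\Omega(1)Q$, and so $Q\lesssim1$. Letting $\eta\to0$ and $f\to\delta_y$, we get $|\nabla_x\tp_t(x,y)|\lesssim t^{-1/\alpha}p_t(y-x)$ for $t\le1$. For $t>1$, Step 3 and the Chapman--Kolmogorov equations give $|\nabla_x\tp_t(x,y)|\lesssim e^{t/4}p_t(y-x)$. Integration against $e^{-t}dt$ yields (\ref{f2}).
\end{proof}

\begin{proof}[Proof of (\ref{prod})]
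We use Bony's decomposition and the Littlewood--Paley description of $H^{s,p}$, see \cite{RuS}. By density we may take $b$ and $w$ smooth, with $\|b\|=\|w\|_{H^{\alpha-\beta,p}}=1$. In this proof $b_k$ and $w_k$ denote their dyadic blocks. By Bernstein's inequality,
$$\|b_k\|_\infty+\|b_{\le k}\|_\infty\lesssim2^{k(\beta+d/p)},\qquad\|w_k\|_p\lesssim2^{-k(\alpha-\beta)}.$$
We write $b\cdot\nabla w$ as
$$\sum_kb_k\cdot\nabla w_{\le k-3}+\sum_kb_{\le k-3}\cdot\nabla w_k+\sum_{|j-k|\le2}\dv(b_jw_k)-\sum_{|j-k|\le2}(\dv b_j)w_k.$$
The terms of the first two sums have spectra in dyadic annuli. So the first sum has $H^{-\beta,p}$ norm $\lesssim\|b\|_{H^{-\beta,p}}\|\nabla w\|_\infty\lesssim1$. The product $b_jw_k$ has spectrum in a ball of radius $\lesssim2^k$, and $\beta<1$. Hence each term of the second and third sums has norm
$$\lesssim2^{k(1-\beta)}2^{k(\beta+d/p)}2^{-k(\alpha-\beta)}=2^{-k\theta}.$$
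By the Cauchy--Schwarz inequality, the last sum is dominated by the product of the square functions of $\dv b\in H^{\beta-\alpha,p}$ and $w\in H^{\alpha-\beta,p}$. It is therefore bounded in $L^{p/2}$. Since $d/p<\alpha-1-\beta\le\beta$, we have $p>2$ and $L^{p/2}\subset H^{-\beta,p}$.
\end{proof}

\end{document}
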